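\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\rest}[2]{#1{\restriction}#2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\textbf{The refined Born rule for arbitrary mixed states\\[1mm] and its exact scope}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
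\end{center}

\begin{quotation}
\noindent\textbf{Abstract.}
In Tadaki's refinement of quantum mechanics, a mixed state is a Martin-L\"of random sequence of pure states, and the Born rule says that measuring it yields a Martin-L\"of random sequence of outcomes. Tadaki derived this rule from the \emph{principle of typicality} in two scenarios, where the mixed state is produced by independent repetitions of one measurement. We derive it for an arbitrary mixed state and an arbitrary measurement, with no computability assumption on either. The outcomes obey the rule whenever the mixed state is random relative to the finitely many Born probabilities. If no outcome is forbidden, the typical worlds are then \emph{exactly} the sequences that the rule allows. We also treat post-measurement states, for every source without feedback. We then determine the scope of the rule. A mixed state obeys it for all observables if and only if its density matrix is pure or maximally mixed. Finally, we extend the rule to adaptive and collective measurements and give an exact criterion there as well. The proofs rest on a dimension-free maximal inequality for quantum ensembles and on a Kakeya-type construction.
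\end{quotation}

\begin{quotation}
\noindent\textit{Key words\/}: Born rule, mixed state, principle of typicality, Martin-L\"of randomness, many-worlds interpretation, maximal inequality, collective measurement, Kakeya set
\end{quotation}

\section{Introduction}

The Born rule assigns probabilities to outcomes, but an experiment delivers only one sequence of outcomes. Tadaki~\cite{T18} proposed to restate the rule as a property of that sequence, using Martin-L\"of randomness~\cite{M66}. He further proposed to obtain it, within Everett's many-worlds interpretation~\cite{E57}, from one postulate. This is the \emph{principle of typicality}: our world is Martin-L\"of random for the measure given by the squared norms of the branches.

\subsection{The refined Born rule for mixed states}

For pure states the refined rule is an instance of the principle. For mixed states there is something to prove. A mixed state is by definition a random sequence $\alpha$ of pure states, and the rule~\cite[Postulate 8]{T18} predicts the outcomes from the density matrix of $\alpha$ alone.

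Tadaki derives this rule in two scenarios~\cite[Sections 11 and 12]{T18}. In both, the preparations are independent and identically distributed and are recorded as part of the world. He reports that the derivation succeeds in every scenario he has examined, but the rule is postulated for all mixed states. The later work~\cite{T23,T25} applies the framework to local realism and to Wigner's friend. Two questions remain. Does the principle imply the rule for a mixed state that is simply given, or that comes from an arbitrary source? If not always, when?

\subsection{Algorithmic randomness and noncomputable parameters}

The difficulty is that amplitudes are arbitrary complex numbers, while the tests in the principle have no access to them. Such tests are called \emph{blind}. Kjos-Hanssen~\cite{KH10} showed that blind tests can recover the parameter of a Bernoulli measure, and Bienvenu, G\'acs, Hoyrup, Rojas and Shen~\cite{BGHRS11} extended this to other classes of measures. So the outcomes reveal the Born probabilities, and these real numbers may contain information about $\alpha$.

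If all states and measurements are computable, randomness of the outcomes follows by a routine argument in the style of van Lambalgen~\cite{vL90}; compare Rute~\cite{R16}. Related work on quantum systems assumes computability too. Nies and Scholz~\cite{NS19} define quantum Martin-L\"of tests, and Bhojraj~\cite{B20} shows that states passing them give random outcomes almost surely in computable bases. Barrett, Chen and Lopez-Wild~\cite{BCL26} derive random outcomes in Bohmian mechanics for computable wave functions and protocols. Bendersky et al.~\cite{Ben16} show that mixtures prepared by a computable sequence can be told apart.

\subsection{Contribution of the paper: The rule for an arbitrary mixed state}

Let $Q$ be the Born distribution of a measurement on a mixed state $\alpha$. We prove that \emph{if $\alpha$ is random relative to $Q$, then every typical world is Martin-L\"of $Q$-random} (Theorem~\ref{main}). The hypothesis does not involve the individual pure states, the measurement operators or the transition probabilities. Any of these may even compute $\alpha$. If all transition probabilities are positive, we also prove the converse: every $Q$-random sequence is a typical world. The set of typical worlds then depends on $\alpha$ only through its density matrix.

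We next derive the whole rule, including its statement about post-measurement states, for \emph{every} source that does not use earlier outcomes (Theorem~\ref{scenario}). The source may be correlated and noncomputable. The hypothesis, again one of relative randomness, is automatic for independent identically distributed sources, so both derivations of~\cite{T18} are special cases. It is also automatic, for any source, when the ensemble and the measurement are computable.

\subsection{Contribution of the paper: The exact scope of the rule}

Some hypothesis is needed. We show that \emph{a mixed state obeys the rule for outcomes under all observables if and only if its density matrix is pure or maximally mixed} (Theorem~\ref{scope}). For any other mixed state, the rule holds for almost every rotation of a given nontrivial observable, and fails for a comeager set of rotations. Thus Postulate~8 of~\cite{T18}, read without restriction, is incompatible with the principle of typicality. The two derivations given there are not affected.

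Finally, we derive the rule for adaptive and collective measurements (Theorem~\ref{collective}). Here one more datum enters, namely the decomposition of the ensemble into mutually orthogonal blocks. For computable density matrices we determine exactly when this datum matters (Theorem~\ref{collective-scope}). For example, a random sequence of the four BB84 states obeys the rule under all computable collective measurements, however it is rotated. A random sequence of $\ket0$ and $\ket1$ does not, although it has the same density matrix.

\subsection{Organization of the paper}

Sections~\ref{prelim} and~\ref{framework} fix the notation and the physical setting. Section~\ref{maximal} proves the maximal inequality on which the positive results depend. Sections~\ref{derivI} and~\ref{derivII} derive the rule for a given mixed state and for an arbitrary scenario. Section~\ref{sec-scope} determines its scope for observables, and Section~\ref{sec-coll} treats collective measurements. Section~\ref{concl} concludes.

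\section{Mathematical preliminaries}\label{prelim}

\subsection{Martin-L\"of randomness relative to an oracle}

For a finite alphabet $\Omega$ and $\omega\in\Omega^\infty$, we write $\omega(n)$ for the $n$th letter and $\rest{\omega}{n}$ for the prefix of length $n$. A distribution $P$ on $\Omega$ induces the Bernoulli measure $\lambda_P$, and $P(x)$ denotes $\prod_iP(x_i)$ for a string $x$. A finite tuple of reals is used as an oracle through its binary expansions, and $\oplus$ joins oracles.

An open set is \emph{$Y$-r.e.}\ if it is the union of a family of cylinders enumerable with the oracle $Y$. A \emph{$Y$-test} for a probability measure $\mu$ is a uniformly $Y$-r.e.\ sequence of open sets $\UU_k$ with $\mu(\UU_k)\le2^{-k}$. A sequence is \emph{$\mu$-random relative to $Y$} if it lies in $\bigcap_k\UU_k$ for no $Y$-test. We omit $Y$ when it is computable, and write \emph{$P$-random} for $\lambda_P$-random. As in~\cite{T18}, a test is not given $\mu$. For each $Y$, $\mu$-almost every sequence is $\mu$-random relative to $Y$.

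\begin{lemma}\label{solovay}
Let $\UU_k$ be uniformly $Y$-r.e.\ open sets with $\mu(\UU_k)\le C2^{-ck}$ for all large $k$, where $C,c>0$. A sequence that is $\mu$-random relative to $Y$ lies in only finitely many $\UU_k$.
\end{lemma}

\begin{proof}
For a large integer $l$, the sets $\bigcup_{k\ge l(n+1)}\UU_k$ form a $Y$-test.
\end{proof}

We use three facts about a $P$-random sequence~\cite[Theorems 9.2, 9.3, 9.5 and 9.6]{T18}. It contains exactly the letters of positive probability, each infinitely often. Its image under a letter-by-letter map is random for the image distribution. Its subsequence of letters from a set $B$ with $P(B)>0$ is random for $P$ conditioned on $B$.

\subsection{Parameters that can be estimated}

The next lemma is a form of the argument of~\cite{KH10,BGHRS11}.

\begin{lemma}\label{estimate}
Let $\theta\in\mathbb R^d$, and let $e_j\colon\Omega^\infty\to\mathbb Q^d$ be uniformly partial computable. Suppose that, for all large $j$,
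\[
\mu\{e_j\text{ is defined and }\|e_j-\theta\|>2^{-j}\}\le2^{-j}.
\]
Let $\omega$ be $\mu$-random relative to $Y$, with every $e_j(\omega)$ defined. Then $\|e_j(\omega)-\theta\|\le2^{-j+2}$ for all large $j$, and $\omega$ is $\mu$-random relative to $Y\oplus\theta$.
\end{lemma}

\begin{proof}
The sets $\{\|e_j-e_{j+1}\|>2^{-j+1}\}$ are uniformly r.e.\ and have measure at most $2^{-j+1}$ for large $j$. By Lemma~\ref{solovay}, $e_j(\omega)$ converges to some $\theta'$, with error at most $2^{-j+2}$ for large $j$. If $\theta'\ne\theta$, take a rational open ball $B\ni\theta'$ whose closure misses $\theta$. For large $j$ the set $\{e_j\in B\}$ contains $\omega$ and has measure at most $2^{-j}$, which is impossible. So $\theta'=\theta$.

Suppose that $\omega\in\bigcap_k\UU_k$ for a $(Y\oplus\theta)$-test. There is a machine that enumerates $\UU_k$ from $k$, $Y$ and any rational sequence $(r_j)_{j\ge k}$ with $\|r_j-\theta\|\le2^{-j+2}$. It reads the digits of the irrational coordinates of $\theta$ from the $r_j$ and has the rational coordinates built in. Let $\VV_k$ consist of those $\omega'$ for which this machine, run on $(e_j(\omega'))_{j\ge k}$, enumerates a cylinder containing $\omega'$. These sets are uniformly $Y$-r.e. If $\omega'\in\VV_k\setminus\UU_k$, then some $e_j(\omega')$ with $j\ge k$ is defined and has error greater than $2^{-j}$. Hence $\mu(\VV_k)\le3\cdot2^{-k}$ for large $k$. But $\omega\in\VV_k$ for all large $k$, contradicting Lemma~\ref{solovay}.
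\end{proof}

Let $f_n(\omega)$ be the empirical distribution of $\rest{\omega}{n}$. For independent letters, Chebyshev's inequality gives
\begin{equation}\label{cheb}
\Pr\{\|f_n-\E f_n\|>\delta\}\le1/(n\delta^2).
\end{equation}
Taking $e_j=f_{8^j}$, we obtain the following.

\begin{corollary}\label{KH}
If $\alpha$ is $P$-random relative to $Y$, then it is $P$-random relative to $Y\oplus P$, and $\|f_{8^j}(\alpha)-P\|\le2^{-j+2}$ for all large $j$.\qed
\end{corollary}

\section{Mixed states and the principle of typicality}\label{framework}

Throughout, $\HH$ is a finite-dimensional state space.

\begin{definition}[Mixed state, {\cite[Definition 6.1]{T18}}]
Let $\Gamma$ be a finite set of unit vectors $\ket a\in\HH$. A \emph{mixed state} is a sequence $\alpha\in\Gamma^\infty$ that is $P$-random for some distribution $P$ on $\Gamma$. Its \emph{density matrix} is $\rho=\sum_aP(a)\ket a\bra a$.
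\end{definition}

We delete the letters that do not occur in $\alpha$, so that $P>0$ on $\Gamma$. We say that $\alpha$ is \emph{random relative to $Y$} if it is $P$-random relative to $Y$.

A measurement is given by operators $\{M_m\}_{m\in\Omega}$ with $\sum_mM_m^\dagger M_m=I$. For an observable they are its spectral projectors. Put
\[
K(m|a)=\|M_m\ket a\|^2,\qquad Q(m)=\sum_aP(a)K(m|a)=\tr(M_m^\dagger M_m\rho).
\]
The refined Born rule~\cite[Postulate 8]{T18}, which we state for general measurement operators, has two parts.
\begin{enumerate}
\item[(B1)] The sequence of outcomes is $Q$-random.
\item[(B2)] If $Q(m)>0$, the states left by the measurements with outcome $m$ form a mixed state with density matrix $M_m\rho M_m^\dagger/Q(m)$.
\end{enumerate}

A \emph{world} is an infinite sequence of records. Weighting each finite record by the squared norm of its branch gives a measure on worlds. We call a world \emph{typical} if it is random for this measure. The principle of typicality~\cite[Postulate 9]{T18} says that our world is typical. We apply it in two settings.

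\paragraph{A given mixed state.}
The $n$th system is prepared in the state $\alpha(n)$, as allowed by~\cite[Definition 7.1]{T18}. A world is a sequence $\beta\in\Omega^\infty$, and the measure $\mu_\alpha$ gives the record $m_1\dots m_n$ the weight $\prod_iK(m_i|\alpha(i))$. We call $\mu_\alpha$-random sequences \emph{typical worlds for $\alpha$}.

\paragraph{A scenario.}
A source emits systems in states from a finite set $\Gamma'$ and records them, and each system is then measured. The source has no access to the outcomes. Its records are weighted by an arbitrary probability measure $\pi$ on $\Gamma'^\infty$. A world is a pair $(\alpha,\beta)$, and the measure on worlds is $\pi(d\alpha)\mu_\alpha(d\beta)$. In both scenarios of~\cite{T18}, $\pi$ is a Bernoulli measure.

\section{Further mathematical preliminaries: A maximal inequality}\label{maximal}

In this section we allow an arbitrary density matrix $\sigma_a$ for each letter $a\in\Gamma$, and set $\rho=\sum_aP(a)\sigma_a$. Join $a$ and $b$ by an edge if $\sigma_a\sigma_b\ne0$. The connected components $\Gamma_1,\dots,\Gamma_s$ are the \emph{blocks} of the ensemble. Put
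\[
p_j=P(\Gamma_j),\qquad\rho_j=\sum_{a\in\Gamma_j}P(a)\sigma_a,
\]
and let $\Pi_j$ project onto the range $\HH_j$ of $\rho_j$. The spaces $\HH_j$ are mutually orthogonal.

Let $\Aff$ be the real affine space of tuples $\tau=(\tau_a)_{a\in\Gamma}$ of Hermitian operators such that, for each $j$,
\begin{equation}\label{affine}
\tau_a=\Pi_j\tau_a\Pi_j\ \text{ and }\ \tr\tau_a=1\quad(a\in\Gamma_j),\qquad\sum_{a\in\Gamma_j}P(a)\tau_a=\rho_j.
\end{equation}
For $x\in\Gamma^n$ write $\tau_x=\tau_{x_1}\otimes\dots\otimes\tau_{x_n}$. An \emph{effect} is an operator $T$ with $0\le T\le I$.

\subsection{The inequality}

The point of the next theorem is that the supremum is inside the sum and that $C$ does not depend on $n$. Its proof combines two known ideas: the tensorization of maximal correlation~\cite{W75,Bei13}, and the use of analytic dependence on parameters, which Stein~\cite{S70} applied to one-parameter semigroups.

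\begin{theorem}[Maximal inequality]\label{maxineq}
There are a neighbourhood $\NN$ of $\sigma$ in $\Aff$ and a constant $C$ such that, for every $n$ and every effect $T$ on $\HH^{\otimes n}$,
\[
\sum_{x\in\Gamma^n}P(x)\sup_{\tau\in\NN}|\tr(T\tau_x)|^2\le C\tr(T\rho^{\otimes n}).
\]
\end{theorem}

\begin{proof}
After compressing to the range of $\rho$, we may assume that $\rho$ is invertible. Let $\tau$ satisfy~\eqref{affine}, without being necessarily Hermitian. Define a linear map $L_\tau$ from operators on $\HH$, with the Hilbert--Schmidt inner product, to $\mathbb C^\Gamma$ by
\[
(L_\tau A)(a)=\sqrt{P(a)}\,\tr(A\rho^{-1/4}\tau_a\rho^{-1/4}).
\]
Let $A_j=(\rho_j/p_j)^{1/2}$. Let $u_j(a)=\sqrt{P(a)/p_j}$ for $a\in\Gamma_j$ and $u_j(a)=0$ otherwise. Both families are orthonormal, and~\eqref{affine} gives
\[
L_\tau A_j=u_j,\qquad\langle u_j,L_\tau A\rangle=\langle A_j,A\rangle .
\]
So $L_\tau$ is the orthogonal direct sum of a fixed isometry and a map $L'_\tau$ from $\{A_j\}^\perp$ to $\{u_j\}^\perp$.

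We claim that $\|L'_\sigma\|<1$. The positive semidefinite matrix $G=L_\sigma L_\sigma^*$ has the nonnegative entries
\[
G(a,b)=\sqrt{P(a)P(b)}\,\tr(\sigma_a\rho^{-1/2}\sigma_b\rho^{-1/2}).
\]
They vanish between different blocks, and $Gu_j=u_j$. By the Perron--Frobenius theorem, it suffices to show that $G$ is irreducible on each $\Gamma_j$. Suppose that $\Gamma_j$ splits into two nonempty parts between which $G$ vanishes, and let $\rho_j=\rho'+\rho''$ be the corresponding splitting. Then $\tr(\rho'\rho^{-1/2}\rho''\rho^{-1/2})=0$, and hence $\rho'\rho^{-1/2}\rho''=0$. Substituting $\rho''=\rho_j-\rho'$ shows that $\rho'\rho^{1/2}=\rho'\rho^{-1/2}\rho'$ is Hermitian. So $\rho'$ commutes with $\rho^{1/2}$, and therefore $\rho'\rho''=0$. Taking the trace gives $\sigma_a\sigma_b=0$ whenever $a$ and $b$ lie in different parts. This contradicts connectedness and proves the claim.

Write the points of $\Aff$ as $\tau(z)=\sigma+\sum_{i=1}^Dz_ie_i$, using a basis $e_1,\dots,e_D$ of its direction space, and allow complex $z$. By the claim and continuity, there is $r>0$ such that $\|L_{\tau(z)}\|\le1$ whenever all $|z_i|\le2r$. Put $S=(\rho^{1/4})^{\otimes n}T(\rho^{1/4})^{\otimes n}$. For these $z$,
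\begin{equation}\label{l2}
\sum_xP(x)|\tr(T\tau(z)_x)|^2=\|L_{\tau(z)}^{\otimes n}S\|^2\le\tr S^2\le\tr(T^2\rho^{\otimes n})\le\tr(T\rho^{\otimes n}).
\end{equation}
The second inequality is the Cauchy--Schwarz inequality.

For fixed $x$, the function $\phi_x(z)=\tr(T\tau(z)_x)$ is a polynomial. If all $|z_i|\le r$, Cauchy's integral formula bounds $|\phi_x(z)|$ by $2^D$ times the average of $|\phi_x|$ over the torus $\{|z_i|=2r\text{ for all }i\}$. Square this bound, apply Jensen's inequality, sum with the weights $P(x)$, and use~\eqref{l2}. The theorem follows with $C=4^D$ and $\NN=\{\tau(z):z\in(-r,r)^D\}$.
\end{proof}

\subsection{Passing from the density matrix to an individual sequence}

For an effect $T$ on the first $n$ systems, write $\langle T\rangle_\rho=\tr(T\rho^{\otimes n})$ and $\langle T\rangle_\alpha=\tr(T\sigma_{\rest{\alpha}{n}})$. Effects on different numbers of systems are compared after tensoring with the identity. The effects below play the role of a quantum Martin-L\"of test~\cite{NS19}.

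\begin{theorem}\label{transfer}
Let $\alpha$ be $P$-random relative to an oracle $Y$ that computes $P$ and $\rho_1,\dots,\rho_s$. Let $T_{k,t}$ be a $Y$-computable family of effects, each on finitely many systems, with $T_{k,t}\le T_{k,t+1}$ and $\langle T_{k,t}\rangle_\rho\le2^{-k}$. Then $\sup_t\langle T_{k,t}\rangle_\alpha\le2^{-k/4}$ for all large $k$.
\end{theorem}

\begin{proof}
The oracle $Y$ computes $\Pi_j$, since $\Pi_j=\varphi(\rho_j)$ for a suitable rational piecewise linear function $\varphi$. For any tuple $(w_a)$ of Hermitian operators and $a\in\Gamma_j$, put
\[
w'_a=\Pi_jw_a\Pi_j+\bigl(1-\tr(\Pi_jw_a)\bigr)\frac{\rho_j}{p_j},\qquad
\tau_a=w'_a+\frac1{p_j}\Bigl(\rho_j-\sum_{b\in\Gamma_j}P(b)w'_b\Bigr).
\]
This is a $Y$-computable continuous retraction onto $\Aff$. The images of rational tuples are therefore a $Y$-computable dense sequence in $\Aff$.

Shrink $\NN$ to the intersection of $\Aff$ with a rational open ball containing $\sigma$. From the dense sequence, $Y$ can enumerate the members $\tau^1,\tau^2,\dots$ that lie in $\NN$ and have every $\tau_a$ positive definite on its space $\HH_j$. The tuple with entries $(1-\varepsilon)\sigma_a+\varepsilon\rho_j/p_j$ satisfies these open conditions for small $\varepsilon>0$. Hence $\sigma$ lies in the closure of $\{\tau^i\}$.

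For $x\in\Gamma^\infty$ put
\[
g_k(x)=\sup_t\sup_i\tr\bigl(T_{k,t}\,\tau^i_{\rest{x}{n}}\bigr),
\]
where $n$ is the number of systems of $T_{k,t}$. The inner supremum increases with $t$, because the $\tau^i_a$ are density matrices. Theorem~\ref{maxineq} and monotone convergence give $\int g_k^2\,d\lambda_P\le C2^{-k}$. So the uniformly $Y$-r.e.\ open sets $\{g_k>2^{-k/4}\}$ have measure at most $C2^{-k/2}$. By Lemma~\ref{solovay}, $g_k(\alpha)\le2^{-k/4}$ for large $k$. Since $\sigma$ is in the closure of $\{\tau^i\}$, we have $\langle T_{k,t}\rangle_\alpha\le g_k(\alpha)$ for all $t$.
\end{proof}

\begin{corollary}\label{channel}
Let $K(m|a)$ be any transition probabilities from $\Gamma$ to a finite alphabet. Let $Q(m)=\sum_aP(a)K(m|a)$, and let $\mu_\alpha$ be the product of the distributions $K(\cdot|\alpha(n))$. Suppose that $\alpha$ is $P$-random relative to $Q$. Then every $Q$-test $(\VV_k)$ for $\lambda_Q$ satisfies $\mu_\alpha(\VV_k)\le2^{-k/4}$ for all large $k$.
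\end{corollary}

\begin{proof}
Let $\sigma_a$ be the diagonal matrix with entries $K(m|a)$. The $\rho_j$ are diagonal, have disjoint supports and sum to the diagonal matrix of $Q$. So $Q$ computes them. By Corollary~\ref{KH}, $\alpha$ is $P$-random relative to $Y=P\oplus Q$. Apply Theorem~\ref{transfer}, with $T_{k,t}$ the diagonal projector onto the part of $\VV_k$ enumerated in $t$ steps.
\end{proof}

\section{Derivation I of the refined Born rule: A given mixed state}\label{derivI}

For the converse part of our main theorem we need reverse hypercontractivity. Let $Q>0$ be a distribution on a finite set, let $0<t<1$, and let $\mathsf Nf=(1-t)f+t\,\E_Qf$. Mossel, Oleszkiewicz and Sen~\cite[Corollary 1.11]{MOS13} prove that $\|\mathsf N^{\otimes n}f\|_q\ge\|f\|_p$ for positive $f$, whenever $q<p<1$ and $(1-q)/(1-p)\le1/(1-t)$. Here $\|f\|_p=(\E f^p)^{1/p}$ under $\lambda_Q$.

Take $p=t/2$ and $q=-p$, and let $f$ decrease to the indicator of a nonempty set $\UU$ that depends on $n$ coordinates. We get $\E(\mathsf N^{\otimes n}1_\UU)^{-p}\le1/\lambda_Q(\UU)$. Consequently,
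\begin{equation}\label{rhc}
\lambda_Q(\UU)\cdot\lambda_Q\{\mathsf N^{\otimes n}1_\UU\le\delta\}\le\delta^{t/2}\qquad(\delta>0).
\end{equation}

\begin{theorem}[The refined Born rule for an arbitrary mixed state]\label{main}
Let $\alpha$ be a mixed state and $\{M_m\}$ a measurement. Suppose that $\alpha$ is random relative to $Q$.
\begin{enumerate}
\item Every typical world for $\alpha$ is $Q$-random.
\item The typical worlds for $\alpha$ are exactly the $Q$-random sequences if and only if $K(m|a)>0$ for all $a\in\Gamma$ and all $m$ with $Q(m)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $(\VV_k)$ be a test for $\lambda_Q$. By Corollary~\ref{channel} and Lemma~\ref{solovay}, a typical world lies in only finitely many $\VV_k$.

(ii) Suppose that $K(m|a)=0<Q(m)$, and pick $n$ with $\alpha(n)=a$. The clopen set $\{\beta:\beta(n)=m\}$ is $\mu_\alpha$-null, so it contains no typical world. It has positive $\lambda_Q$-measure, so it contains a $Q$-random sequence.

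Now assume the positivity condition. Outcomes with $Q(m)=0$ occur neither in typical worlds nor in $Q$-random sequences, so we delete them. Choose a rational $t\in(0,1)$ with $K(m|a)\ge tQ(m)$ for all $a$ and $m$, and put
\[
K'(m|a)=\frac{K(m|a)-tQ(m)}{1-t}.
\]
These are transition probabilities with the same $Q$. Let $\mu'_\alpha$ be their product measure. For a set $\UU$ that depends on $n$ coordinates, we have $\mu_\alpha(\UU)=\int\mathsf N^{\otimes n}1_\UU\,d\mu'_\alpha$.

Let $(\UU_k)$ be a test for $\mu_\alpha$. For each finite stage $\UU$ of the enumeration of $\UU_k$, put
\[
D(k,\UU)=\{\mathsf N^{\otimes n}1_\UU\le2^{-k+1}\}.
\]
Markov's inequality gives $\mu'_\alpha(D(k,\UU))\ge1/2$. We claim that $\gamma=\inf_{k,\UU}\lambda_Q(D(k,\UU))$ is positive.

Suppose that $\gamma=0$. For each $i$, search with the oracle $Q$ for $k$, $\UU$ and a clopen set $D_i$ such that $\lambda_Q(D_i)<2^{-i}$ and $\mathsf N^{\otimes n}1_\UU>2^{-k+1}$ outside $D_i$. These are finitely many strict inequalities, and the search succeeds because $\gamma=0$. Then $(D_i)$ is a $Q$-test for $\lambda_Q$ with $\mu'_\alpha(D_i)\ge1/2$ for all $i$. This contradicts Corollary~\ref{channel} for $K'$.

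By~\eqref{rhc}, $\lambda_Q(\UU_k)\le\gamma^{-1}2^{-(k-1)t/2}$. By Lemma~\ref{solovay}, no $Q$-random sequence lies in all $\UU_k$. So every $Q$-random sequence is typical for $\alpha$.
\end{proof}

In the positive case, Theorem~\ref{main} says that the principle of typicality and (B1) allow the same worlds. This is so even though $\mu_\alpha$ and $\lambda_Q$ are in general mutually singular.

\section{Derivation II of the refined Born rule: An arbitrary scenario}\label{derivII}

Part (B2) concerns correlations between the preparations and the outcomes, so it requires the preparations to be recorded in the world. For example, let $\alpha$ be uniformly random over $\{\ket0\ket+,\ket1\ket+\}$, where $\ket+=(\ket0+\ket1)/\sqrt2$. Measure the second qubit in the basis $\ket0,\ket1$. Then $\mu_\alpha$ is the uniform measure, so the world that copies the first qubits of $\alpha$ is typical for $\alpha$. In that world, outcome $0$ always leaves the state $\ket0\ket0$, and (B2) fails. We therefore turn to scenarios.

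For $K(m|a)>0$, define
\[
F(a,m)=\Bigl(m,\ \frac{M_m\ket a}{\|M_m\ket a\|}\Bigr).
\]
Let $R$ be the image under $F$ of the distribution $P(a)K(m|a)$. Thus $R$ is the joint Born distribution of the outcome and the post-measurement state.

\begin{theorem}[The refined Born rule in every scenario]\label{scenario}
Let $(\alpha,\beta)$ be a typical world in a scenario with an arbitrary source $\pi$.
\begin{enumerate}
\item If $\alpha$ is a mixed state that is random relative to $Q$, then \textup{(B1)} holds.
\item If $\alpha$ is a mixed state that is random relative to $R$, then \textup{(B1)} and \textup{(B2)} hold.
\item If $\pi$ is a Bernoulli measure, then $\alpha$ is a mixed state that is random relative to $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (iii), a test for $\pi$ lifts to a test on worlds, so $\alpha$ is $\pi$-random and is a mixed state. In all three parts, therefore, each letter of the alphabet $\Gamma\subset\Gamma'$ of $\alpha$ occurs infinitely often. Let $K$ denote the finite table $(K(m|a))_{a\in\Gamma,m\in\Omega}$.

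Fix $c$ with $8^c\ge\#\Gamma$. Let $e_j$ list, for each $a\in\Gamma$, the empirical distribution of the outcomes at the first $8^{j+c}$ occurrences of $a$. Conditionally on the preparation record, the outcomes are independent. So the computation behind~\eqref{cheb} verifies the hypothesis of Lemma~\ref{estimate} with $\theta=K$. Hence $(\alpha,\beta)$ is random relative to $K$ for the measure on worlds.

This proves (iii). Indeed, $\alpha$ is then $P$-random relative to $K$, hence relative to $K\oplus P$ by Corollary~\ref{KH}, and $K\oplus P$ computes $R$.

Next we show that
\begin{equation}\label{cond}
\beta\text{ is }\mu_\alpha\text{-random relative to }\alpha.
\end{equation}
Take an oracle machine that enumerates an $\alpha$-test $(\UU_k)$ for $\mu_\alpha$. For $x\in\Gamma^n$, let $\UU_k^x\subset\Omega^n$ be the set of strings covered by the cylinders of length at most $n$ that it enumerates in $n$ steps, querying only $x$. Let $\WW_k$ be the union of the cylinders of all pairs $(x,y)$ such that
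\[
y\in\UU_k^x\quad\text{and}\quad\sum_{y'\in\UU_k^x}\prod_iK(y'_i|x_i)<2^{-k+1}.
\]
The sets $\WW_k$ are uniformly $K$-r.e. The section of $\WW_k$ at any infinite preparation record $x$ is an increasing union of sets of $\mu_x$-measure less than $2^{-k+1}$. So $\WW_k$ has measure at most $2^{-k+1}$. Its section at $\alpha$ is $\UU_k$. Thus $\beta\notin\UU_k$ for large $k$, proving~\eqref{cond}.

Part (i) follows from~\eqref{cond} and Theorem~\ref{main}.

For (ii), put $\eta(n)=F(\alpha(n),\beta(n))$, which is defined because a typical world has no prefix of weight zero. Let $(\VV_k)$ be a test for $\lambda_R$. The sets
\[
\{\beta':\text{the letter-by-letter image of }(\alpha,\beta')\text{ under }F\text{ enters }\VV_k\}
\]
are uniformly $\alpha$-r.e. Apply Corollary~\ref{channel} to the transition probabilities that send $a$ to $F(a,m)$ with probability $K(m|a)$. It shows that these sets have $\mu_\alpha$-measure at most $2^{-k/4}$ for large $k$. By~\eqref{cond}, $\eta$ is $R$-random.

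Projecting $\eta$ to its first coordinate gives (B1). Conditioning on outcome $m$ and projecting to the second coordinate gives a mixed state. Its density matrix is
\[
\sum_{a:K(m|a)>0}\frac{P(a)K(m|a)}{Q(m)}\cdot\frac{M_m\ket a\bra aM_m^\dagger}{K(m|a)}=\frac{M_m\rho M_m^\dagger}{Q(m)}.\qedhere
\]
\end{proof}

Parts (ii) and (iii) together contain the derivations in~\cite[Sections 11 and 12]{T18}.

\section{The scope within which the rule is valid for observables}\label{sec-scope}

We now show that the hypothesis of Theorem~\ref{main} cannot be dropped, and identify the mixed states for which it can. We first record two lemmas. The second is the easy half of van Lambalgen's theorem~\cite{vL90} in the form that we need.

\begin{lemma}\label{relQ}
Every typical world for a mixed state $\alpha$ is $\mu_\alpha$-random relative to $Q$.
\end{lemma}

\begin{proof}
Put $e_j=f_{8^{j+c}}$, where $2^c\ge1+4\sqrt{\#\Gamma}$. The mean of $e_j$ under $\mu_\alpha$ is the image of $f_{8^{j+c}}(\alpha)$ under $K$. By Corollary~\ref{KH}, it is within $\sqrt{\#\Gamma}\,2^{-j-c+2}$ of $Q$ for large $j$. By~\eqref{cheb}, $e_j$ is within $2^{-j-c}$ of its mean outside a set of measure $2^{-j-c}$. Apply Lemma~\ref{estimate}.
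\end{proof}

\begin{lemma}\label{ae}
A mixed state $\alpha$ is random relative to Lebesgue-almost every $y\in[0,1]^l$.
\end{lemma}

\begin{proof}
Fix a machine that enumerates open sets $\UU^y_k$ from $y$. Let $\VV_k^y$ be the union of those finite stages of $\UU_k^y$ whose $\lambda_P$-measure is less than $2^{-k+1}$. It equals $\UU_k^y$ whenever $(\UU_k^y)$ is a test. The sets
\[
\bigl\{x:\mathrm{Leb}\{y:x\in\VV_k^y\}>2^{-k/2}\bigr\}
\]
are uniformly $P$-r.e., and have $\lambda_P$-measure at most $2^{-k/2+1}$ by Fubini's theorem. By Corollary~\ref{KH}, $\alpha$ lies in only finitely many of them. So $\{y:\alpha\in\bigcap_k\VV_k^y\}$ is null. There are only countably many machines.
\end{proof}

\begin{theorem}[The exact scope for observables]\label{scope}
Let $\alpha$ be a mixed state with density matrix $\rho$, and let $d=\dim\HH$. The following are equivalent.
\begin{enumerate}
\item For every observable, every typical world for $\alpha$ is $Q$-random.
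\item Either $\rho$ is pure or $\rho=I/d$.
\end{enumerate}
Suppose that \textup{(ii)} fails, and let $M$ be any observable that is not a multiple of $I$. For the observables $UMU^\dagger$ with $U$ unitary, the following hold.
\begin{enumerate}
\item[\textup{(a)}] For Haar-almost every $U$, every typical world is $Q$-random.
\item[\textup{(b)}] For a comeager set of $U$, the $Q$-random worlds have $\mu_\alpha$-measure zero.
\item[\textup{(c)}] For a dense set of $U$, no typical world is $Q$-random.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\rho$ is pure, all vectors in $\Gamma$ are parallel, so $\mu_\alpha=\lambda_Q$. If $\rho=I/d$, then $Q$ is rational for every observable, and Theorem~\ref{main} applies. Thus (ii) implies (i). The converse follows from (c), so assume that (ii) fails.

\emph{Dependence on $U$.} Let $E_m$, $m\in\Omega$, be the spectral projectors of $M$, and put $E_m^U=UE_mU^\dagger$. The map $U\mapsto Q$ takes values in the hyperplane of vectors with sum one. Its derivative along $e^{itH}U$ is $\bigl(i\tr(H[E^U_m,\rho])\bigr)_m$. If this derivative is not surjective, then $\rho$ commutes with $\sum_mc_mE_m^U$ for some nonconstant real vector $c$. It then commutes with $\sum_{m\in S}E_m^U$ for some nonempty proper $S\subset\Omega$.

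For fixed $S$, this is a real-analytic condition on $U$. It does not hold identically, since an operator that preserves all subspaces of a given dimension between $1$ and $d-1$ is a scalar.

Fix an outcome $m_0$ and put $q=Q(m_0)$. The condition that $K(m_0|a)$ be independent of $a$ is also real-analytic. It does not hold identically either: $\Gamma$ contains two nonparallel vectors, and the range of $E_{m_0}^U$ can be made to contain one but not the other.

The unitary group is connected. Hence there is a dense open set $O$ of full Haar measure on which $U\mapsto Q$ is a submersion and $K(m_0|\cdot)$ is not constant. In particular, $U\mapsto q$ is continuous and open on $O$, and for each $U\in O$ some letter $a$ has $K(m_0|a)>q$.

\emph{Proof of (a).} Preimages of null sets under a submersion are null. Apply Lemma~\ref{ae} to all but one of the coordinates of $Q$, and then apply Theorem~\ref{main}.

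\emph{Proof of (b).} For a nondyadic $q\in(0,1)$, let $s_1<s_2<\cdots$ be the positions of the digit $1$ in its binary expansion. Call $j$ \emph{good for $a$} if $\alpha(s_i)=a$ for all $i$ with $j<i\le2j$. Since $a$ occurs infinitely often in $\alpha$, any finite string of digits can be extended so as to create a good $j$ as large as we like. So, for a comeager set of $q$, every letter has infinitely many good $j$. The corresponding $U\in O$ form a comeager set.

For such a $U$, choose a letter $a$ and a rational $r$ with $q<r<K(m_0|a)$. Let $\VV_j$ be the set of worlds in which $m_0$ occurs at more than $rj$ of the positions $s_{j+1},\dots,s_{2j}$. These clopen sets are computable from $Q$. Hoeffding's inequality gives a constant $c>0$ such that
\begin{equation}\label{hoeff}
\lambda_Q(\VV_j)\le2^{-cj}\quad\text{for all }j,\qquad
\mu_\alpha(\Omega^\infty\setminus\VV_j)\le2^{-cj}\quad\text{for all }j\text{ good for }a.
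\end{equation}
By Corollary~\ref{KH} and Lemma~\ref{solovay}, a $Q$-random sequence lies in only finitely many $\VV_j$. By the Borel--Cantelli lemma, $\mu_\alpha$-almost every world lies in infinitely many.

\emph{Proof of (c).} Every nonempty open set of unitaries has a nonempty open subset of $O$ on which one fixed letter $a$ satisfies $K(m_0|a)>q$. On that subset, $q$ takes all values in some interval. The interval contains a nondyadic $q$ with $\alpha(s_i)=a$ for all large $i$. For a corresponding $U$, all large $j$ are good for $a$. By~\eqref{hoeff}, Lemma~\ref{relQ} and Lemma~\ref{solovay}, every typical world lies in $\VV_j$ for all large $j$. It is therefore not $Q$-random.
\end{proof}

The failure in (c) also occurs in a scenario, namely the one whose source is the point mass at $\alpha$.

\section{Application to collective measurements}\label{sec-coll}

\subsection{Derivation of the rule}

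An apparatus may act on several systems jointly, keep a quantum memory, and choose its next action from its earlier records. The squared norm of the branch with record $y$ is then the expectation of an effect in the initial state of the systems used so far.

\begin{definition}[Measurement scheme]
A \emph{scheme} consists of a nondecreasing function $n(\cdot)$ and effects $F_y$ on $\HH^{\otimes n(|y|)}$, for $y\in\Omega^*$. We require that $F_y=I$ for the empty string and that $\sum_mF_{ym}=F_y\otimes I$. A world is \emph{typical for $\alpha$} if it is random for the measure with weights $\langle F_y\rangle_\alpha$. The \emph{Born measure} $\nu$ has the weights $\langle F_y\rangle_\rho$.
\end{definition}

Here $\sigma_a=\ket a\bra a$, so the blocks of $\alpha$ are the connected components of the non-orthogonality graph on $\Gamma$. If there is one block, then $\rho_1=\rho$.

\begin{theorem}[The refined Born rule for collective measurements]\label{collective}
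Let a mixed state $\alpha$ be random relative to an oracle $Y$ that computes a scheme and the matrices $\rho_1,\dots,\rho_s$. Then every typical world for $\alpha$ is $\nu$-random.
\end{theorem}

\begin{proof}
By Corollary~\ref{KH}, we may assume that $Y$ computes $P$. Let $(\VV_k)$ be a test for $\nu$. Write the stage $t$ of $\VV_k$ as a disjoint union of cylinders, and let $T_{k,t}$ be the sum of their effects. By Theorem~\ref{transfer}, $\VV_k$ has measure at most $2^{-k/4}$ among the worlds for $\alpha$, for large $k$. Apply Lemma~\ref{solovay}.
\end{proof}

For single-system measurements, the block matrices were computable from $Q$. We now show that for collective measurements they cannot be replaced by $\rho$.

\subsection{A Kakeya-type measurement}

A Besicovitch set~\cite{Bes28} packs many lines into a set of small area. Our first lemma adapts a standard digit construction of such sets; see Keich~\cite{Kei99}.

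\begin{lemma}\label{strips}
Let $(w,x,z)$ be a centred Gaussian vector in which $w$ and $x$ are independent and have positive variance. Put $\xi_\theta=w+x\sin\theta\cos\theta-z\sin^2\theta$. For all $\varepsilon,A,\theta_0>0$ there are closed bounded intervals $I_1,\dots,I_r$ covering $[-A,A]$ and rationals $\theta_1,\dots,\theta_r\in(-\theta_0,\theta_0)$ such that
\[
\Pr\{\xi_{\theta_i}\in I_i\text{ for some }i\}<\varepsilon.
\]
\end{lemma}

\begin{proof}
Choose an integer $b\ge1$ such that the event $G=\{1/b\le|x|\le b,\ |z|\le b\}$ has probability greater than $1-\varepsilon/2$. For an integer $N$, put $h=4^{-N}$ and $u_i=b(2i/N-1)$. For $e\in\{0,1\}^{2N}$, put
\[
m_e=\sum_{i=1}^{2N}e_i2^{-i},\qquad t_e=\sum_{i=1}^{2N}e_i2^{-i}u_i.
\]
The intervals $[m_e,m_e+h]$ cover $[0,1]$, and $|t_e|\le3b$.

Fix $x$ with $1/b\le|x|\le b$, and choose $k\in\{1,\dots,N\}$ with $|1/x-u_k|\le2b/N$. In the sum
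\[
m_e-xt_e=x\sum_ie_i2^{-i}(1/x-u_i),
\]
the part with $i\le k$ takes at most $2^k$ values. The rest has absolute value at most
\[
\frac{2b^2}{N}\sum_{i>k}2^{-i}(i-k+1)=\frac{6b^2}{N}2^{-k}.
\]
Hence the set $Z_x=\bigcup_e[m_e-xt_e-h,\ m_e-xt_e+2h]$ has length at most $\delta_N=12b^2/N+3\cdot2^{-N}$.

Take a positive rational $\eta\le h/(18b^3)$ with $3b\eta<\theta_0$. For each $e$ and each integer $l$ with $|l|\le\lceil A/\eta\rceil$, use the interval $\eta[l+m_e,\ l+m_e+h]$ and the angle $\theta=\eta t_e$. These intervals cover $[-A,A]$. On $G$ we have
\[
|\xi_\theta-w-\theta x|\le2b\theta^2\le\eta h.
\]
So, on $G$, if $\xi_\theta$ lies in its interval then $w\in\eta(l+Z_x)$. For fixed $x$, this confines $w$ to a set of length at most $(2A+3)\delta_N$. Since $w$ is independent of $x$ and has a bounded density, this event has probability less than $\varepsilon/2$ for large $N$.
\end{proof}

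Now let $\Pi$ be a projector that commutes with $\rho$. Suppose that $\ket0$ and $\ket1$ are unit eigenvectors of $\rho$ with the same eigenvalue $\kappa>0$, and that $\Pi\ket0=\ket0$ and $\Pi\ket1=0$. Let $U_\theta$ be the rotation with
\[
U_\theta\ket0=\cos\theta\ket0+\sin\theta\ket1,\qquad U_\theta\ket1=-\sin\theta\ket0+\cos\theta\ket1
\]
that fixes the orthogonal complement of these two vectors. It commutes with $\rho$. On $n$ systems, write $V_\theta=U_\theta^{\otimes n}$, and let $E_c$ project onto the eigenspace of $\sum_{l=1}^n\Pi^{(l)}$ with eigenvalue $c$. A superscript $(l)$ indicates the system on which an operator acts.

\begin{lemma}\label{kakeya}
For every $\varepsilon>0$ and every nonempty open interval $J$, there are $n$, an effect $T$ on $n$ systems and rationals $\theta(0),\dots,\theta(n)\in J$ such that $\langle T\rangle_\rho<\varepsilon$ and $\langle B\rangle_\rho<\varepsilon$, where $B$ is the effect
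\[
B=\sum_{c=0}^nE_cV_{\theta(c)}^\dagger(I-T)V_{\theta(c)}E_c.
\]
\end{lemma}

\begin{proof}
Since $E_c$ and $V_\theta$ commute with $\rho^{\otimes n}$,
\begin{equation}\label{Brho}
\langle B\rangle_\rho=\sum_c\tr\bigl(\rho^{\otimes n}\,V_{\theta(c)}E_cV_{\theta(c)}^\dagger\,(I-T)\bigr).
\end{equation}
Rotating $\Pi$, $\ket0$ and $\ket1$ by a rational angle in $J$, we may therefore assume that $0\in J$.

Put $p=\tr(\rho\Pi)$, $\mathsf X=\ket0\bra1+\ket1\bra0$ and $\mathsf Z=\ket0\bra0-\ket1\bra1$. Then
\[
H_\theta:=U_\theta\Pi U_\theta^\dagger-pI=(\Pi-pI)+\mathsf X\sin\theta\cos\theta-\mathsf Z\sin^2\theta.
\]
The three operators $\Pi-pI$, $\mathsf X$ and $\mathsf Z$ have mean zero in $\rho$ and commute with $\rho$. So the form $\tr(\rho AA')$ is real and symmetric on their real span. Let $(w,x,z)$ be a centred Gaussian vector with this covariance. The variances of $w$ and $x$ are $p(1-p)>0$ and $2\kappa>0$, and their covariance is zero. Thus Lemma~\ref{strips} applies.

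Put $S_\theta=n^{-1/2}\sum_lH_\theta^{(l)}$. We need the following case of the quantum central limit theorem~\cite{GW78}. If each $g_i$ is a constant plus a smooth compactly supported function, then, as $n\to\infty$,
\begin{equation}\label{clt}
\tr\bigl(\rho^{\otimes n}g_1(S_{\varphi_1})\cdots g_k(S_{\varphi_k})\bigr)\longrightarrow\E\prod_ig_i(\xi_{\varphi_i}).
\end{equation}
To see this, first take $g_i(s)=e^{\mathrm{i}t_is}$. By the symmetry of the form, the left side is
\[
\Bigl(1-\frac1{2n}\tr\Bigl(\rho\Bigl(\sum_it_iH_{\varphi_i}\Bigr)^2\Bigr)+O(n^{-3/2})\Bigr)^n,
\]
which tends to the right side. Fourier inversion and dominated convergence then give~\eqref{clt}.

Choose $A$ with $A^{-2}<\varepsilon/2$, and take $I_i$ and $\theta_i\in J$ from Lemma~\ref{strips}. Enlarge each $I_i$ to an open interval $I'_i$, keeping the probability in that lemma below $\varepsilon$. Choose smooth compactly supported functions $h_i$ and $g_i$ with values in $[0,1]$, such that $h_i=1$ on $I_i$, $g_i=1$ on the support of $h_i$, and $g_i=0$ outside $I'_i$. Define
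\[
W=\bigl(I-g_1(S_{\theta_1})\bigr)\cdots\bigl(I-g_r(S_{\theta_r})\bigr),\qquad T=I-W^\dagger W.
\]
Then $T$ is an effect. By~\eqref{clt},
\[
\langle T\rangle_\rho\longrightarrow1-\E\prod_i\bigl(1-g_i(\xi_{\theta_i})\bigr)^2\le\Pr\{\xi_{\theta_i}\in I'_i\text{ for some }i\}<\varepsilon.
\]

The operator $V_\theta E_cV_\theta^\dagger$ is the eigenprojector of $S_\theta$ for the eigenvalue $s_c=(c-pn)/\sqrt n$. If $|s_c|\le A$, assign $c$ to an index $i$ with $s_c\in I_i$, and set $\theta(c)=\theta_i$. Otherwise set $\theta(c)=0$. By Chebyshev's inequality, the latter values of $c$ contribute at most $A^{-2}$ to~\eqref{Brho}.

The projectors $V_{\theta_i}E_cV_{\theta_i}^\dagger$ with $c$ assigned to $i$ sum to at most $h_i(S_{\theta_i})^2$, and all these operators commute with $\rho^{\otimes n}$. So their contribution to~\eqref{Brho} is at most
\[
\tr\bigl(\rho^{\otimes n}h_i(S_{\theta_i})^2W^\dagger W\bigr).
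\]
By~\eqref{clt} this tends to zero, because $h_i(1-g_i)=0$. Hence $\langle B\rangle_\rho<\varepsilon$ for large $n$.
\end{proof}

\subsection{The exact scope for collective measurements}

If a unitary $U$ commutes with $\rho$, then applying $U$ to every term of $\alpha$ gives a mixed state $U\alpha$ with the same density matrix.

\begin{theorem}\label{collective-scope}
Let $\alpha$ be a mixed state whose density matrix $\rho$ is computable. The following are equivalent.
\begin{enumerate}
\item For every unitary $U$ commuting with $\rho$ and every computable scheme, every typical world for $U\alpha$ is $\nu$-random.
\item No eigenspace of $\rho$ has nonzero intersection with two different block spaces $\HH_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
The spectral projectors of $\rho$ are computable, and $\rho$ has a computable orthonormal eigenbasis. Each $\Pi_j$ commutes with $\rho$, so each eigenspace with positive eigenvalue is the direct sum of its intersections with the $\HH_j$.

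Assume (ii). Then each $\Pi_j$ is a sum of spectral projectors of $\rho$. Hence $\rho_j=\Pi_j\rho$ is computable and is unchanged by $U$. Theorem~\ref{collective}, with a computable oracle, gives (i).

Assume that (ii) fails. Apply to $\alpha$ a unitary, commuting with $\rho$, that carries an eigenbasis adapted to the $\HH_j$ to a computable eigenbasis. We may thus assume that all $\Pi_j$ and $\rho_j$ are computable, and that Lemma~\ref{kakeya} applies with $\Pi=\Pi_1$ and computable vectors $\ket0$ and $\ket1$.

Let $J_1,J_2,\dots$ be a computable list of the nonempty rational open intervals, in which each appears infinitely often. For each $k$, search for $n_k$, an effect $T_k$ with rational real and imaginary parts, and angles $\theta_k(c)$ that satisfy Lemma~\ref{kakeya} for $\varepsilon=2^{-k}$ and $J=J_k$. The search succeeds because the inequalities are strict and such effects are dense. Let $B_k$ be the corresponding effect $B$.

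Divide the systems into consecutive segments of lengths $n_1,n_2,\dots$, and let $T_k$ and $B_k$ act on the $k$th segment. Our scheme measures $\{I-T_k,T_k\}$ on that segment and records $0$ or $1$ accordingly. It is computable. Since $\langle T_k\rangle_\rho<2^{-k}$, every $\nu$-random world contains only finitely many $1$s.

By Corollary~\ref{KH} and Theorem~\ref{transfer}, with $Y=P$ and $T_{k,t}=B_k$, we have $\langle B_k\rangle_\alpha<1/2$ for all large $k$. Every term of $\alpha$ is an eigenvector of $\Pi$, so the $k$th segment of $\alpha$ lies in the range of a single $E_c$. For $\theta=\theta_k(c)\in J_k$ this gives
\[
\langle T_k\rangle_{U_\theta\alpha}=1-\langle B_k\rangle_\alpha>1/2.
\]
Hence, for every $l$, the open set
\[
\{\theta:\langle T_k\rangle_{U_\theta\alpha}>1/2\text{ for some }k\ge l\}
\]
is dense. By Baire's theorem, some $\theta$ lies in all these sets.

For the mixed state $U_\theta\alpha$, the records of different segments are independent, and infinitely many of them equal $1$ with probability greater than $1/2$. So almost every world contains infinitely many $1$s. Since almost every world is typical, (i) fails.
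\end{proof}

For a qubit with $\rho=I/2$, condition (ii) says that $\Gamma$ contains two vectors that are neither parallel nor orthogonal. This gives the example in the introduction. By Theorem~\ref{scope}, repeated measurement of a single observable never exposes the failure in that example.

\section{Concluding remarks}\label{concl}

We have derived the refined Born rule from the principle of typicality for an arbitrary mixed state and for every source without feedback. The results suggest a specific amendment to Postulate~8 of~\cite{T18}: the mixed state should be random relative to the probabilities that the postulate predicts, and its preparation should be recorded if post-measurement states are to be discussed. Theorems~\ref{main} and~\ref{scenario} prove the amended postulate. Theorems~\ref{scope} and~\ref{collective-scope} identify the mixed states for which the rule for outcomes needs no amendment.

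The counterexamples use noncomputable parameters, so they concern the logical scope of the postulates and do not describe laboratory tests. Relative randomness is a sufficient condition for one fixed pair of a mixed state and a measurement, and we do not claim that it is necessary for each such pair. Sources with feedback and infinite-dimensional systems remain to be treated.

\end{document}
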